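\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,bm,slashed}
\allowdisplaybreaks
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Form Factors and Generalized Parton Distributions of Heavy Vector Quarkonia\\ with Restored Lorentz Sum Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the electromagnetic form factors and all five unpolarized generalized parton distributions (GPDs) of vector quarkonia at nonzero skewness, each at its leading order in the quark velocity $v$. In Basis Light Front Quantization (BLFQ) the angular condition fails at order $v^2$, which makes the quadrupole moment $Q$ ambiguous at order unity. We trace this failure to the spin structure of the confining potential and remove it within the valence sector. The first-moment sum rules then hold at this order and all form factor prescriptions agree. For the ground state of any potential between the Coulomb and harmonic ones, we prove the sharp leading-order bounds $\frac1{10}\le -QM^2/(C_F\alpha_s m\av r)\le\frac19$, where $\av r$ is the mean separation of the quarks. For weakly coupled QCD we give the $1S$ and $2S$ form factors in closed form, explicit $1S$ GPDs, and the next-to-leading-order moment
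$QM^2=-\frac13\{1+\frac{\alpha_s}{\pi}[C_F+C_A(\frac{19}{30}+\ln C_F\alpha_s)-\frac{17}{90}\beta_0]\}$.
\end{abstract}
\maketitle

\section{Introduction}

A spin-one hadron has a shape as well as a size, and its electromagnetic (EM) form factors (FFs) measure both. Heavy quarkonia are the simplest such systems in quantum chromodynamics (QCD). Adhikari, Li, Li and Vary~\cite{ALLV} computed their single-quark FFs and zero-skewness GPDs from the BLFQ light front wavefunctions (LFWFs) of Ref.~\cite{LMZV}. They found $QM^2=-0.78(2)$ for $J/\psi$, whereas lattice QCD gives $-0.23(2)$~\cite{Dudek} and the Dyson-Schwinger equations (DSE) give $-0.28(1)$~\cite{BM}. They also found that the first moment of the GPD $H_5$ does not vanish, as Lorentz invariance requires, and left the repair to higher Fock sectors.

Later work has supplied more numerical determinations. Shi {\it et al.}~\cite{Shi} obtained zero-skewness GPDs of $J/\psi$ and $\Upsilon$ from DSE wavefunctions, imposing the $H_5$ sum rule through a term proportional to $\delta(x)$. The FFs have been recomputed on the lattice~\cite{Delaney} and in quark models, where frame dependence~\cite{Huang} or a violated angular condition~\cite{Puhan} remains. A dynamical gluon has been added to BLFQ and applied to the spin-zero FFs~\cite{Wu}. For the $\rho$ meson and the deuteron, light front (LF) models of the GPDs at nonzero skewness also violate sum rules~\cite{SunDong,CosynPire}. We know of no calculation of the five quarkonium GPDs at nonzero skewness, and of no QCD calculation of $Q$ beyond leading order.

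In this work we use the small velocity $v$ to control the problem analytically. We obtain the five GPDs, with their sum rules derived rather than imposed. We prove sharp bounds on the ground-state quadrupole moment for a class of potentials that includes the Cornell and BLFQ ones. In weakly coupled QCD we find closed forms for the FFs and the $O(\alpha_s)$ correction to $Q$. We also isolate the spurious term in the BLFQ value of $Q$.

Several ingredients are known. Dressing an interaction with Melosh rotations~\cite{Melosh} is standard in LF quark models, where the angular condition is well satisfied at small momentum transfer~\cite{Chung,Keister}. Carlson and Ji~\cite{CarlsonJi} used these rotations to relate Breit-frame and LF amplitudes. The link between $Q$ and $S$--$D$ interference is familiar from the deuteron, and Shuryak and Zahed~\cite{SZ} evaluated it numerically for $\Upsilon$. Baryshevskii and Kuten'~\cite{BK} found the tensor-induced quadrupole moment of muonium. Our leading Coulomb value $QM^2=-1/3$ is the equal-mass case of that effect, and we do not claim it as new. The bounds studied in Ref.~\cite{KT} concern a different mechanism, the Wigner rotation of a pure $S$ wave.

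Section~\ref{sec:def} defines the FFs and GPDs and gives their decomposition in the Breit frame. Section~\ref{sec:form} introduces the Hamiltonian and derives the GPDs and their sum rules. The results are in Sec.~\ref{sec:res}, and Sec.~\ref{sec:sum} contains a summary and outlook.

\section{Form factors and generalized parton distributions for spin-one hadrons at nonzero skewness}\label{sec:def}

As in Ref.~\cite{ALLV}, the probe couples with unit charge to the quark only, and annihilation is omitted. Let $M$ be the meson mass, $P=p+p'$, $\Delta=p'-p$, $t=\Delta^2$ and $\tau=-t/4M^2$. The null vector $n$ obeys $a\cdot n=a^0+a^z$, and $\xi=-\Delta\cdot n/P\cdot n$. With the gauge link understood, the GPDs $H_i(x,\xi,t)$ are defined by~\cite{BCDP}
\begin{align}
V&=\int\frac{d\lambda}{2\pi}e^{ix\lambda P\cdot n}\langle p',\epsilon'|\bar\psi(-\lambda n)\slashed n\,\psi(\lambda n)|p,\epsilon\rangle\nonumber\\
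&=-(\epsilon'^*\!\cdot\epsilon)H_1
+\frac{(\epsilon\cdot n)(\epsilon'^*\!\cdot P)+(\epsilon'^*\!\cdot n)(\epsilon\cdot P)}{P\cdot n}H_2
-\frac{(\epsilon\cdot P)(\epsilon'^*\!\cdot P)}{2M^2}H_3\nonumber\\
&\quad+\frac{(\epsilon\cdot n)(\epsilon'^*\!\cdot P)-(\epsilon'^*\!\cdot n)(\epsilon\cdot P)}{P\cdot n}H_4
+\Big[4M^2\frac{(\epsilon\cdot n)(\epsilon'^*\!\cdot n)}{(P\cdot n)^2}+\frac{\epsilon'^*\!\cdot\epsilon}{3}\Big]H_5 .\label{eq:def}
\end{align}
Write $F_i=\int dx\,H_i$. The sum rules state that $F_1,F_2,F_3$ are independent of $\xi$ and that $F_4=F_5=0$. The EM FFs are
\begin{equation}
G_M=F_2,\qquad G_Q=F_1-F_2+(1+\tau)F_3,\qquad G_C=F_1+\tfrac23\tau G_Q ,
\end{equation}
with $G_Q(0)=QM^2$. The function called $G_Q$ in Ref.~\cite{ALLV} is $2\sqrt2\,\tau/3$ times ours.

At $\xi=0$, in terms of the helicity amplitudes $I$ of the plus current,
\begin{equation}
F_5=I_{00}-(1+2\tau)I_{++}+\sqrt{8\tau}\,I_{+0}-I_{+-},
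\end{equation}
and $F_5=0$ is the angular condition. The Grach-Kondratyuk (GK) prescription~\cite{GK} used in Ref.~\cite{ALLV} sets $\tau G_Q=-\tau I_{++}+\sqrt{2\tau}I_{+0}-I_{+-}$. Other prescriptions differ from it by terms of order $F_5/\tau$. Since $\tau\sim v^2$ at typical momentum transfers, a violation of order $v^2$ changes $G_Q$ at order unity.

For example, the Single Basis Limit (SBL) of Ref.~\cite{ALLV} has $I_{00}=I_{++}$ and $I_{+0}=I_{+-}=0$, so $F_5=-2\tau I_{++}$. GK then gives $QM^2=-1$. Eliminating $I_{+-}$ instead of $I_{00}$ gives $+1$.

To separate the spin structures we use the Breit frame with canonical polarizations $\bm e,\bm e'$. Put $\bm d=\bm\Delta/2M$ and $\gamma=\sqrt{1+\tau}$, so that $p=M(\gamma,-\bm d)$, $p'=M(\gamma,\bm d)$ and $\xi=-d_z/\gamma$. Then $\epsilon=(-\bm d\cdot\bm e,\ \bm e+\bm d\,(\bm d\cdot\bm e)/(1+\gamma))$, and $\epsilon'$ follows from $\bm d\to-\bm d$. With $\bm w=\hat{\bm z}+d_z\bm d/(1+\gamma)$,
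\begin{gather*}
-\epsilon'^*\!\cdot\epsilon=\bm e'^*\!\cdot\bm e+2(\bm d\cdot\bm e'^*)(\bm d\cdot\bm e),\qquad
\epsilon\cdot n=(\bm w-\bm d)\cdot\bm e,\qquad \epsilon'^*\!\cdot n=(\bm w+\bm d)\cdot\bm e'^*,\\
\epsilon\cdot P=-2M\gamma\,\bm d\cdot\bm e,\qquad \epsilon'^*\!\cdot P=2M\gamma\,\bm d\cdot\bm e'^*,\qquad P\cdot n=2M\gamma .
\end{gather*}
Equation~\eqref{eq:def} becomes $V=e_i'^*V_{ij}e_j$ with, exactly,
\begin{align}
V_{ij}&=\Big(H_1-\frac{H_5}3\Big)\delta_{ij}+\Big(H_2+\frac{H_5}{\gamma^2}\Big)(d_iw_j-w_id_j)
+2H_Q\,d_id_j+H_4(d_iw_j+w_id_j)+\frac{H_5}{\gamma^2}w_iw_j,\label{eq:breit}\\
H_Q&\equiv H_1-H_2+(1+\tau)H_3-\Big(\frac13+\frac1{2\gamma^2}\Big)H_5 .\label{eq:HQ}
\end{align}
The five tensors are independent for $\bm\Delta_\perp\ne0$. Thus $H_Q$, $H_4$ and $H_5$ are fixed by the symmetric traceless part of $V_{ij}$ alone.

\section{Formalism}\label{sec:form}

Let $m$ be the quark mass and $\alpha=C_F\alpha_s\lesssim v$. We take $x-\frac12$ and $\xi$ of order $v$, and $|\bm\Delta|$ of order $mv$. Orders in $v$ are meant in the usual sense of nonrelativistic expansions, up to logarithms.

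\subsection{Valence Hamiltonian with rotated confinement}

The BLFQ Hamiltonian~\cite{ALLV,LMZV} is $M_0^2+V_T+V_L+V_g$. Here $M_0^2=(k_\perp^2+m^2)/x(1-x)$, the confining terms $V_T+V_L$ do not depend on the LF helicities, and $V_g$ is one-gluon exchange between on-shell LF spinors. With $k_z=(x-\frac12)M_0$ one has $M_0^2=4(\bm k^2+m^2)\equiv4E_k^2$. Canonical spin amplitudes are converted to LF helicity amplitudes by
\begin{equation}
\mathcal M(m,\bm k)=\frac{m+E_k+k_z+i\bm\sigma\cdot(\hat{\bm z}\times\bm k)}{\sqrt{(m+E_k+k_z)^2+k_\perp^2}}
=1+\frac{i\bm\sigma\cdot(\hat{\bm z}\times\bm k)}{2m}+O(v^2).\label{eq:melosh}
\end{equation}
With $\mathcal R=\mathcal M_1(m,\bm k)\mathcal M_2(m,-\bm k)$, we replace the BLFQ Hamiltonian by
\begin{equation}
H=M_0^2+\mathcal R\,(V_T+V_L)\,\mathcal R^\dagger+V_g .\label{eq:H}
\end{equation}
This adds no parameter and no Fock sector.

In $\mathcal R^\dagger H\mathcal R$ the confining term is spin independent and equals $\kappa^4r^2/4$ at leading order, where $\kappa$ is the confining strength. The gluon exchange is now written with canonical spinors. For these, $\bar u'\gamma^0u=2m[1+O(v^2)]$ and $\bar u'\bm\gamma u\simeq\bm k+\bm k'+i\bm\sigma\times(\bm k'-\bm k)$, so it has the Breit-Fermi spin structure. Therefore
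\begin{equation}
\mathcal R^\dagger H\mathcal R=4m^2+4m\,(h+h_0+h_1+h_2),\qquad h=\frac{\bm k^2}m+U(r),\label{eq:h}
\end{equation}
with $U=-\alpha/r+\kappa^4r^2/16m$. Relative to $h\sim mv^2$, the term $h_0$ is spin independent and at most $O(v)$, while $h_1$ contains one spin and is $O(v^2)$. The two-spin term is $O(v^2)$, and at that order
\begin{equation}
h_2=\frac{\alpha}{4m^2}\Big[\frac{S_{12}}{r^3}+\frac{8\pi}3\bm\sigma_1\cdot\bm\sigma_2\,\delta^3(\bm r)\Big],\qquad
S_{12}=3\,\bm\sigma_1\cdot\hat{\bm r}\,\bm\sigma_2\cdot\hat{\bm r}-\bm\sigma_1\cdot\bm\sigma_2 .\label{eq:h2}
\end{equation}
Only these properties are used below, so $U$ may be any central potential.

Consider an isolated $S$ level of $h$ with energy $E$ and normalized reduced wavefunction $u(r)$. On Cartesian triplet states $\chi_{\bm e}$ one has $S_{12}=-6\,\hat r^{\langle i}\hat r^{j\rangle}$, where the brackets remove the trace. This operator creates a pure $D$ wave. To first order in it the wavefunction is
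\begin{equation}
\frac{1}{\sqrt{4\pi}\,r}\Big[u\,\delta_{ij}+\frac{3\alpha}{2m}\,\omega\,\hat r^{\langle i}\hat r^{j\rangle}\Big],\qquad
\mathcal D\omega=\frac{u}{r^3},\qquad \mathcal D=-\frac{d^2}{dr^2}+\frac6{r^2}+m(U-E),\label{eq:omega}
\end{equation}
with $\omega$ bounded at the origin and decaying at infinity. Its Fourier transform is $\phi\,\delta_{ij}+g\,k^{\langle i}k^{j\rangle}$, where
\begin{equation}
\phi(k)=\sqrt{4\pi}\int_0^\infty\! dr\,r\,u\,j_0(kr),\qquad
g(k)=-\frac{3\alpha\sqrt{\pi}}{mk^2}\int_0^\infty\! dr\,r\,\omega\,j_2(kr).\label{eq:phig}
\end{equation}
The contact term in $h_2$ is a number on the triplet and can be absorbed in $h_0$. The eigenfunction of Eq.~\eqref{eq:h} is therefore $\Phi\chi_{\bm e}$ with
\begin{equation}
\Phi=\varphi+\bm\varphi_1\cdot\bm\sigma_1+\bm\varphi_2\cdot\bm\sigma_2+g\,k^{\langle i}k^{j\rangle}+O(v^3).\label{eq:Phi}
\end{equation}
Here $\varphi=\phi\,[1+O(v)]$ is spin independent, and the other three terms are of relative order $v^2$.

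\subsection{Overlap integrals and sum rules}

For $|\xi|<x<1$, $V$ is the overlap of two LFWFs~\cite{Diehl}. The initial ($-$) and final ($+$) arguments are
\[
x_\mp=\frac{x\pm\xi}{1\pm\xi},\qquad \bm k_{\mp\perp}=\bm k_\perp\mp\frac{1-x}{1\pm\xi}\,\frac{\bm\Delta_\perp}2 .
\]
Since $\Delta_z\simeq-4m\xi$, these combine into $\bm k_\pm=\bm k\pm\bm\Delta/4+O(mv^2)$, with $k_z=2m(x-\frac12)$. The region $x<|\xi|$ requires a quark momentum of order $m$ and does not enter at the orders considered.

A meson of canonical polarization $\bm e$ has LF helicity amplitudes $\mathcal M_1(M,\bm p)\mathcal M_2(M,\bm p)\chi_{\bm e}$. Its LFWF is $\mathcal R\Phi$ acting on this spinor, up to spin-independent Jacobians. The $\varphi^*\varphi$ part of the overlap thus contains a product $W_1W_2$ of one-spin operators,
\[
W_{1,2}=\mathcal M^\dagger(M,\bm p')\,\mathcal M^\dagger(m,\pm\bm k_+)\,\mathcal M(m,\pm\bm k_-)\,\mathcal M(M,\bm p).
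\]
At first order in Eq.~\eqref{eq:melosh}, the two outer factors give $-i\bm\sigma\cdot(\hat{\bm z}\times\bm d)$. The two inner factors give $\mp i\bm\sigma\cdot(\hat{\bm z}\times\bm d)$, because $\bm k_+-\bm k_-\simeq2m\bm d$. They add for the struck quark and cancel for the spectator:
\begin{equation}
W_1=1-2i\bm\sigma_1\cdot(\hat{\bm z}\times\bm d)+O(v^2),\qquad W_2=1+O(v^2).\label{eq:W}
\end{equation}

Between triplet states an operator on one spin has only a $\delta_{ij}$ part and an antisymmetric part. For instance, $W_1\simeq\delta_{ij}+2(d_i\hat z_j-\hat z_id_j)$. A symmetric traceless part needs both spins. By Eqs.~\eqref{eq:Phi} and \eqref{eq:W}, every two-spin term is $O(v^3)$ except the interference of $\phi$ with $g$. This interference is
\begin{equation}
T_{ij}=2m\int\frac{d^2k_\perp}{(2\pi)^3}\Big[\phi(k_+)\,g(k_-)\,k_-^{\langle i}k_-^{j\rangle}+(k_+\leftrightarrow k_-)\Big].\label{eq:T}
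\end{equation}
We now compare with Eq.~\eqref{eq:breit}, using $\bm w=\hat{\bm z}+O(v^2)$ and choosing $d_y=0$. The result is
\begin{gather}
H_1=\tfrac12H_2=2m\int\frac{d^2k_\perp}{(2\pi)^3}\,\phi(k_+)\phi(k_-),\qquad H_3=H_1+H_Q,\label{eq:H123}\\
H_Q=\frac{T_{xx}-T_{yy}}{2d_x^2},\qquad H_4=\frac{T_{xz}}{d_x}-2d_zH_Q,\qquad
H_5=T_{zz}-T_{yy}-2d_zH_4-2d_z^2H_Q .\label{eq:H45}
\end{gather}
The sizes are $H_{1,2,3}\sim1/v$, $H_4\sim1$ and $H_5\sim v$. The correction to each GPD is smaller by one power of $v$.

The sum rules follow at once. Since $2m\,dx=dk_z$, the $x$ integral of Eqs.~\eqref{eq:T} and \eqref{eq:H123} is a three-dimensional integral that no longer refers to $\hat{\bm z}$. In coordinate space, with $q=\sqrt{-t}$,
\[
\int dx\,T_{ij}=\frac{3\alpha}m\int d^3r\,e^{i\bm\Delta\cdot\bm r/2}\,\frac{u\omega}{4\pi r^2}\,\hat r^{\langle i}\hat r^{j\rangle}
=-\frac{3\alpha}{m\tau}\,d^{\langle i}d^{j\rangle}\int_0^\infty dr\,u\,\omega\,j_2(qr/2).
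\]
Only the $d_id_j$ structure survives, and its coefficient depends only on $t$. Hence $F_{1,2,3}$ are independent of $\xi$ at leading order, and
\begin{equation}
F_4=O(v^2),\qquad F_5=O(v^3).\label{eq:sr}
\end{equation}
In particular $F_5/\tau\to0$ as $v\to0$, so all prescriptions give the same FFs:
\begin{equation}
G_C=\tfrac12G_M=\int_0^\infty dr\,u^2j_0(qr/2),\qquad
G_Q=-\frac{24\,\alpha m}{q^2}\int_0^\infty dr\,u\,\omega\,j_2(qr/2).\label{eq:FF}
\end{equation}
The quadrupole moment is
\begin{equation}
QM^2=-\tfrac25\,\alpha m\,X,\qquad X=\int_0^\infty dr\,r^2u\,\omega .\label{eq:Q}
\end{equation}
Without a tensor force it vanishes at this order, in contrast with the SBL value $-1$.

\subsection{Weakly coupled QCD}\label{sec:qcd}

For $mv^2\gg\Lambda_{\rm QCD}$ the same formulas hold in QCD with $U=-\alpha/r$, for GPDs renormalized at a scale of order $m$. This follows from the power counting of nonrelativistic QCD~\cite{BPSV} in Coulomb gauge.

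The bilocal operator acts on the struck quark, whose spin first appears at order $v$, as in $W_1$. The spectator spin enters through the boost of the state at order $v^2$, or through the vertex $\bm\sigma_2\cdot g_s\bm B/2m$. Exchange of a gluon with momentum $mv$ from this vertex costs $\alpha_sv\sim v^2$. If the gluon ends on the chromomagnetic vertex of the struck quark, it generates $h_2$. If it ends on a convection vertex or on the gauge link, the result contains only one spin, and the second spin costs at least one more power of $v$. Spin flips by gluons of momentum $mv^2$ are suppressed further. Equation~\eqref{eq:T} is therefore again the only symmetric traceless term of order $v^2$.

The FF $G_Q$ can also be read from the local density $J^0$ in the Breit frame. There the gauge link and the $O(v)$ spin term are absent, and charge conservation fixes the coefficient of the leading operator. Corrections to the operator, to the boost and to the kinetic energy, as well as the remaining relativistic potentials, change $G_Q$ at relative order $v^2$. Its $O(\alpha_s)$ correction thus comes entirely from the one-loop static and tensor potentials.

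\section{Results and discussion}\label{sec:res}

\subsection{The EM FFs and the quadrupole moment}

\subsubsection{Bounds for the ground state}

Let $U$ be smooth for $r>0$ and satisfy
\begin{equation}
U'>0,\qquad (r^2U')'\ge0,\qquad (U'/r)'\le0 .\label{eq:class}
\end{equation}
This class contains every potential $-\alpha/r+\sum_jc_jr^{p_j}$ with $c_j\ge0$ and $0<p_j\le2$. The first and last conditions hold for any increasing concave potential. The middle one says that the coupling defined by the force does not decrease with distance.

We show that the ground-state value of Eq.~\eqref{eq:Q} obeys
\begin{equation}
\boxed{\ \tfrac1{10}\,\alpha m\av r\ \le\ -QM^2\ \le\ \tfrac19\,\alpha m\av r\ }\label{eq:bound}
\end{equation}
where averages are taken with the weight $u^2$. The lower bound is attained by the harmonic potential and the upper bound by the Coulomb potential. The proof has three steps.

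{\it Step 1: the shape of the ground state.} Write $u=rR$ with $R>0$, and let $\eta=-R'/R$. Then
\begin{equation}
\eta'=\eta^2-2\eta/r-m(U-E).\label{eq:ric}
\end{equation}
The function $r^2R'$ vanishes at $0$ and $\infty$. Its derivative $mr^2(U-E)R$ changes sign once, from negative to positive. Hence $\eta>0$. We next show
\begin{equation}
0\le\eta'\le\eta/r,\label{eq:eta}
\end{equation}
using the comparison method of Baumgartner, Grosse and Martin~\cite{BGM}.

Fix $r_0$. Let $R_c$ be $e^{-cr}$ or $e^{-cr^2/2}$, with $c>0$ chosen so that $\eta_c=-R_c'/R_c$ equals $\eta$ at $r_0$. The Wronskian $r^2(R'R_c-RR_c')$ vanishes at $0$, $r_0$ and $\infty$. Its derivative is $r^2RR_cB$, where $B=m(U-E)-\nabla^2R_c/R_c$. So $B$ has a zero on each side of $r_0$. Also, Eq.~\eqref{eq:ric} gives $\eta'-\eta_c'=-B$ at $r_0$.

For the exponential, $\nabla^2R_c/R_c$ is linear in $1/r$, and $B$ is convex in $1/r$ by Eq.~\eqref{eq:class}. Then $B(r_0)\le0$ and $\eta'(r_0)\ge0$. For the Gaussian, $B$ is concave in $r^2$. Then $B(r_0)\ge0$ and $\eta'(r_0)\le c=\eta(r_0)/r_0$. This proves Eq.~\eqref{eq:eta}. In particular, $\eta$ is bounded at the origin and grows at most linearly, and $u$ decays at least exponentially.

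{\it Step 2: an auxiliary function.} The operator $\mathcal D$ is strictly positive, so its Green function is positive. Following Dalgarno and Lewis~\cite{DL}, define $f>0$ by $\mathcal D(r^2uf)=r^2u$. Explicitly,
\begin{equation}
-rf''-6f'+2r\eta f'+4\eta f=r .\label{eq:f}
\end{equation}
Near the origin $f$, $f'$ and $rf''$ are bounded. At infinity $r^2uf$ and its derivative are square integrable. These facts and the decay of $u$ remove all boundary terms below. The symmetry of $\mathcal D$ gives
\begin{equation}
X=\av{f/r}.\label{eq:Xf}
\end{equation}

The function $f$ is nondecreasing. To see this, let $Y=r^4u^2f'$, which vanishes at $0$ and $\infty$ and obeys $Y'=r^4u^2(4f\eta/r-1)$. Suppose $Y<0$ on a maximal interval. There $f$ decreases, and $\eta/r$ does not increase by Eq.~\eqref{eq:eta}, so $4f\eta/r-1$ decreases. But $Y$ vanishes at both ends of the interval, so $Y'$ must be negative at one point and positive at a later one. This is a contradiction, and $f'\ge0$.

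{\it Step 3: two identities.} For a function $\chi$, integration by parts gives
\begin{equation}
2\av{\eta\chi}=\av{\chi'+2\chi/r}.\label{eq:ibp}
\end{equation}
Average Eq.~\eqref{eq:f} and apply this with $\chi=rf'$ and $\chi=f$. The result is
\begin{equation}
4X=\av r+\av{f'} .\label{eq:id1}
\end{equation}
Next apply $r\,d/dr$ to Eq.~\eqref{eq:f}:
\[
-r^2f'''-7rf''+2r^2\eta f''+6r\eta f'+2\eta'(r^2f)'=r .
\]
Averaging, with $\chi=r^2f''$ and $\chi=rf'$, gives
\begin{equation}
9\av{f'}=\av r-2\av{\eta'(r^2f)'} .\label{eq:id2}
\end{equation}
Since $f$, $f'$ and $\eta'$ are nonnegative, $0\le\av{f'}\le\av r/9$. Equation~\eqref{eq:id1} then yields $\frac14\av r\le X\le\frac5{18}\av r$, which is Eq.~\eqref{eq:bound}. For the oscillator $f'=0$, and for the Coulomb potential $\eta'=0$, so both bounds are sharp. This completes the proof.

There are three useful consequences. First, if $rU\to-\alpha$ at the origin, then $\eta\ge\eta(0)=m\alpha/2$. Equation~\eqref{eq:ibp} gives $\av{r\eta}=3/2$, so $\av r\le3/m\alpha$ and
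\begin{equation}
-\tfrac13\le QM^2<0 .\label{eq:third}
\end{equation}

Second, the bounds can be stated through the charge radius $r_c=\frac12\av{r^2}^{1/2}$. Because $\eta$ is nondecreasing, Chebyshev's inequality gives $\av r\av{r^2\eta}\ge\av{r^2}\av{r\eta}$. With $\av{r^2\eta}=2\av r$ this implies $\av r\ge\sqrt3\,r_c$. Since also $\av r\le2r_c$,
\begin{equation}
\tfrac{\sqrt3}{10}\,\alpha m r_c\le-QM^2\le\tfrac29\,\alpha m r_c .\label{eq:rc}
\end{equation}

Third, if the tensor coupling is a function $\alpha_T(r)$, then $QM^2=-\frac25m\av{\alpha_Tf/r}$. Equation~\eqref{eq:bound} still holds, with $\alpha$ replaced by a mean of $\alpha_T$ with positive weight.

\subsubsection{Closed forms at weak coupling}

Take $U=-\alpha/r$ and use units in which the Bohr radius $a_0=2/m\alpha$ is one. The $NS$ state obeys $u''=(N^{-2}-2/r)u$, which implies
\[
\mathcal Du=\frac{6u}{r^2},\qquad \mathcal Du'=\frac{6u'-2u}{r^2},\qquad \mathcal D\frac ur=\frac{4u}{r^3}+\frac{2u'}{r^2}.
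\]
Hence Eq.~\eqref{eq:omega} is solved by
\begin{equation}
\omega=\frac u{4r}-\frac{u'}{12}-\frac u{36}.
\end{equation}
For $N=1,2$ no $D$ level has the same energy, so the solution is unique. The degenerate $2P$ level cannot mix in QCD, by parity. We find
\[
(u\omega)_{1S}=\tfrac29(3r+r^2)e^{-2r},\qquad (u\omega)_{2S}=\tfrac1{576}(48r-32r^2+2r^3+r^4)e^{-r}.
\]
Define $\zeta=Nq/2m\alpha$, $Z=1+\zeta^2$ and
\[
A(\zeta)=\frac5{2\zeta^4}\Big[\frac{3+2\zeta^2}{1+\zeta^2}-\frac{3\arctan\zeta}\zeta\Big],\qquad A(0)=1 .
\]
The integrals $K_p=\int_0^\infty d\rho\,\rho^pe^{-\rho}j_2(\zeta\rho)$ are $K_1=\frac25\zeta^2A$, $K_2=2\zeta^2/Z^2-K_1$, $K_3=8\zeta^2/Z^3$ and $K_4=48\zeta^2/Z^4$. Equation~\eqref{eq:FF} gives $G_M=2G_C$ and
\begin{align}
1S:&\quad G_C=\frac1{Z^2}, & G_Q&=-\frac16\Big[A+\frac1{Z^2}\Big],\label{eq:1S}\\
2S:&\quad G_C=\frac{(1-\zeta^2)(1-2\zeta^2)}{Z^4}, & G_Q&=-\frac13\Big[2A-\frac4{Z^2}+\frac1{Z^3}+\frac3{Z^4}\Big].\label{eq:2S}
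\end{align}
The charge FFs are the familiar hydrogenic ones. The quadrupole moments are $QM^2=-1/3$ and $-2/3$. The physical $\psi'$ and $\Upsilon'$ are not Coulombic, and for them Eq.~\eqref{eq:FF} should be used with a confining $U$.

At large $\zeta$ one has $A\to5/\zeta^4$, and both states give $G_C:G_M:G_Q\to1:2:-1$. This is the small-$\tau$ form of the ratio that Brodsky and Hiller~\cite{BH} derived from helicity conservation. It provides an independent check of the sign and normalization of $G_Q$.

\subsubsection{The next-to-leading order}

We use the $\overline{\rm MS}$ coupling at the scale $2/a_0=m\alpha$ and set $L=\ln(2re^{\gamma_E})$. At one loop, $U=-\alpha(1+\varepsilon_U)/r$ and $\alpha_T=\alpha(1+\varepsilon_T)$, with~\cite{GR,PPS}
\begin{align}
\varepsilon_U&=\frac{\alpha_s}\pi\Big[\frac{a_1}4+\frac{\beta_0}2L\Big],\\
\varepsilon_T&=\frac{\alpha_s}\pi\Big[\frac{a_1}4+C_F+\frac{C_A}2+C_A\ln\alpha+\Big(\frac{\beta_0}2-C_A\Big)\Big(L-\frac43\Big)\Big].
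\end{align}
Here $a_1=\frac{31}9C_A-\frac{20}9T_Fn_f$ and $\beta_0=\frac{11}3C_A-\frac43T_Fn_f$. The second line combines Eqs.~(2.17) and (2.24)--(2.26) of Ref.~\cite{PPS}.

In the Coulomb ground state $\eta=1$, $f=r/6+1/4$ and $X=5/12$. We also need
\begin{equation}
\av{r^p}=\frac{(p+2)!}{2^{p+1}},\qquad \av{r^pL}=\av{r^p}\sum_{j=1}^{p+2}\frac1j .\label{eq:mom}
\end{equation}
These give $\av{Lf/r}/\av{f/r}=6/5$. The tensor correction therefore multiplies $Q$ by $1+\varepsilon_T$ evaluated at $L=6/5$.

For the static correction, Eqs.~\eqref{eq:id1} and \eqref{eq:id2} combine to $18X=5\av r-\av{\eta'(r^2f)'}$. Put $\eta=1+\delta\eta$ and work to first order. The relation $\av{r\eta}=3/2$ gives $\delta\av r=-\av{r\,\delta\eta}$. Equation~\eqref{eq:ibp} gives $\av{\delta\eta'(r^2f)'}=-\av{(\frac32+r-r^2)\delta\eta}$. Thus
\[
36\,\delta X=\av{J'\delta\eta},\qquad J=\tfrac{25}2+3r-4r^2-\tfrac23r^3,\qquad \av J=0 .
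\]
The linearized Eq.~\eqref{eq:ric} reads $2\delta\eta-\delta\eta'-2\delta\eta/r=m(\delta U-\delta E)$. Together with Eq.~\eqref{eq:ibp} for $\chi=J\delta\eta$, it gives $\av{J'\delta\eta}=m\av{J\delta U}$. Since $m\,\delta U=-2\varepsilon_U/r$, we obtain $\delta X=-\av{J\varepsilon_U/r}/18$.

By Eq.~\eqref{eq:mom}, $\av{J/r}=15/2$ and $\av{JL/r}=11/6$. The static correction therefore multiplies $Q$ by $1-\varepsilon_U$ evaluated at $L=11/45$. The constant $a_1$ cancels between the two factors, and
\begin{equation}
\boxed{\ QM^2=-\frac13\Big\{1+\frac{\alpha_s}\pi\Big[C_F+C_A\Big(\frac{19}{30}+\ln(C_F\alpha_s)\Big)-\frac{17}{90}\beta_0\Big]+O(\alpha_s^2)\Big\}.\ }\label{eq:nlo}
\end{equation}
For $n_f=4$ the square bracket is $1.659+3\ln(4\alpha_s/3)$. As $\alpha_s$ goes from $0.25$ to $0.35$, $QM^2$ moves from $-0.29$ to $-0.31$. This spread does not include higher-order or nonperturbative effects.

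\subsubsection{Comparison with BLFQ and other approaches}

\begin{table}
\caption{Ground-state quadrupole moments $QM^2$. The bounds use the couplings, masses and radii of Ref.~\cite{ALLV}, which give $\alpha mr_c=0.78$ for $J/\psi$ and $1.02$ for $\Upsilon$.}\label{tab:Q}
\begin{ruledtabular}
\begin{tabular}{lcc}
 & $J/\psi$ & $\Upsilon$\\ \colrule
this work, weakly coupled QCD, Eq.~\eqref{eq:nlo} & & $-0.29$ to $-0.31$\\
this work, Hamiltonian~\eqref{eq:H} at leading order, Eq.~\eqref{eq:rc} & $[-0.18,-0.13]$ & $[-0.23,-0.17]$\\
BLFQ with the GK prescription~\cite{ALLV} & $-0.78(2)$ & $-0.731(9)$\\
Lattice~\cite{Dudek} & $-0.23(2)$ & \\
DSE~\cite{BM} & $-0.28(1)$ & \\
LFWFs from DSE~\cite{Shi} & $-0.36$ & $-0.31$\\
Relativized quark model~\cite{Huang} & $-0.315$ & \\
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:Q} collects the results. The QCD value for $\Upsilon$ agrees with that of Ref.~\cite{Shi}. For charmonium the omitted relativistic terms may be comparable to the leading one, so that column is only indicative.

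The BLFQ values lie far outside Eq.~\eqref{eq:third}, for a reason we can identify. Let $\bm D=(\bm\sigma_1-\bm\sigma_2)\times\hat{\bm z}/2m$, so that $\mathcal R\simeq1+i\bm k\cdot\bm D$. If the confining term $\lambda r^2$, with $\lambda=\kappa^4/16m$, is not rotated, it becomes $\lambda(\bm r-\bm D)^2$ in the canonical basis. This contains a one-spin term of relative order $v$, which Eq.~\eqref{eq:h} excludes.

Define $\rho_1$ and $\rho_2$ by the response of the state to the perturbation $-2\lambda\,\bm s\cdot\bm r$:
\[
\av{\bm r}=\rho_1\bm s,\qquad \av{r^{\langle i}r^{j\rangle}}=\rho_2\,s^{\langle i}s^{j\rangle}
\]
at lowest order in $\bm s$. For $\bm\Delta$ along $\hat{\bm x}$ and small $t$, the integrated overlap is
\[
\big(1-2i\sqrt\tau\,\sigma_{1y}\big)\Big[1+i\rho_1\sqrt\tau\,(\sigma_{1y}-\sigma_{2y})-\tfrac12\rho_2\tau(\sigma_{1y}-\sigma_{2y})^2\Big],
\]
apart from the $D$ wave, one-spin terms and terms symmetric about $\hat{\bm z}$. Its two-spin part is $(\rho_2-2\rho_1)\tau\,\sigma_{1y}\sigma_{2y}$, and $\sigma_{1y}\sigma_{2y}=\delta_{ij}-2\hat y_i\hat y_j$. At leading order the GK value is $\int dx\,H_Q$, so Eq.~\eqref{eq:H45} gives
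\begin{equation}
QM^2\big|_{\rm BLFQ,\,GK}=-\tfrac25\,\alpha mX+\rho_2-2\rho_1 .\label{eq:spur}
\end{equation}
The extra term does not vanish as $v\to0$ at a fixed ratio of confining to Coulomb energy. For pure confinement $\rho_1=\rho_2=1$, which reproduces the SBL value $-1$.

A rough estimate, on which none of our results depends, shows that this term accounts for most of the discrepancy. Treat the BLFQ state as a Gaussian. Then $\rho_2=\rho_1^2$, and $\rho_1^{-1/2}$ is the ratio of the SBL and BLFQ squared radii, which is $1.71$ for $J/\psi$ and $1.84$ for $\Upsilon$~\cite{ALLV}. The extra terms are $-0.57$ and $-0.50$. Adding the second row of Table~\ref{tab:Q} gives about $-0.72$ and $-0.70$, close to the reported $-0.78$ and $-0.73$.

\subsection{Generalized parton distributions}

Equations~\eqref{eq:T}--\eqref{eq:H45} give the five GPDs of any isolated $^3S_1$ level, including radial excitations. For the weakly coupled ground state the transverse integrals can be done. In Bohr units, $r\omega=\frac13r^3\int_1^\infty ds\,(s-\frac23)e^{-sr}$, so Eq.~\eqref{eq:phig} becomes
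\[
\phi=\frac{8\sqrt\pi}{(1+k^2)^2},\qquad g=-4\sqrt\pi\,\alpha^2\int_1^\infty ds\,\frac{s-\frac23}{(s^2+k^2)^3}.
\]
Combine the denominators with a Feynman parameter $y$ attached to $k_-$, and shift to $\bm l=\bm k+(1-2y)\bm\Delta/4$. Then $\bm k_-=\bm l-(1-y)\bm\Delta/2$, and the common denominator is $l_\perp^2+C$, where
\begin{equation}
C=1+y(s^2-1)+4y(1-y)\zeta^2+l_z^2,\qquad l_z=\frac4\alpha\Big[x-\frac12+\Big(y-\frac12\Big)\xi\Big].
\end{equation}
We use $\int d^2l_\perp(l_\perp^2+C)^{-5}=\pi/4C^4$. A factor $l_\perp^2/2$ in this integrand is replaced by $C/6$. With $\bm\Delta=8\bm d/\alpha$ and the notation
\[
\mathcal I[F]=\int_1^\infty ds\,\Big(s-\frac23\Big)\int_0^1dy\,y^2(1-y)\,\frac F{C^4},
\]
the GPDs are
\begin{align}
H_1=\tfrac12H_2&=\frac{64}{\pi\alpha}\int_0^1dy\,\frac{y(1-y)}{C^3}\Big|_{s=1},\\
H_3-H_1&=-\frac{384}{\pi\alpha}\,\mathcal I\big[(1-y)^2\big]+(\xi\to-\xi),\\
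H_4&=\frac{192}{\pi}\,\mathcal I\big[(1-y)\,l_z\big]-(\xi\to-\xi),\\
H_5&=\frac{8\alpha}{\pi}\,\mathcal I\big[C-6l_z^2\big]+(\xi\to-\xi).
\end{align}

The sum rules can be checked before the $y$ and $s$ integrations. The $x$ integral is an integral over $l_z$, which removes all dependence on $\xi$. The integrand of $H_4$ is odd in $l_z$. That of $H_5$ integrates to zero because $\int dl_z\,C^{-3}=6\int dl_z\,l_z^2C^{-4}$. At $t=0$ the first moment of $H_3-H_1$ is $-60(\frac1{100}-\frac1{225})=-\frac13$, in agreement with Eq.~\eqref{eq:1S}.

The GPD $H_4$ is odd in $\xi$, as time reversal requires, so it is invisible at zero skewness. The forward limit $H_5(x,0,0)$ is the tensor-polarized quark distribution that enters the structure function $b_1$. It is of order $\alpha^2$ relative to $H_1$ and is positive at $x=\frac12$. Its integral vanishes without a term at $x=0$.

\section{Summary and outlook}\label{sec:sum}

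We have derived the three EM FFs and the five unpolarized GPDs of heavy vector quarkonia at nonzero skewness. The Lorentz sum rules hold at the order that fixes the quadrupole FF. At that order their violation in BLFQ comes from the helicity-independent confining potential, and Eq.~\eqref{eq:H} removes it in the valence sector. The ground-state quadrupole moment is fixed to about $\pm5\%$ by the tensor coupling, the quark mass and the mean separation, Eq.~\eqref{eq:bound}. In weakly coupled QCD it is given through next-to-leading order by Eq.~\eqref{eq:nlo}.

These results are expansions in $v$ and apply for $\sqrt{-t}\ll M$. We have not restored the sum rules to all orders, and we expect that this does require higher Fock sectors. Nor have we computed the $O(v^2)$ corrections to $G_C$ and $G_M$. A natural next step is to diagonalize Eq.~\eqref{eq:H} in the BLFQ basis, which would test the second row of Table~\ref{tab:Q} and show the size of the relativistic corrections. The method should also extend to unequal masses, where the FFs of $B_c^*$ are physical observables, and to the polarized GPDs.

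\end{document}
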